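\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathsf{D}}

\title{The longest induced cycle in a regular configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze and Jackson \cite{FJ} proved in 1987 that a random $d$-regular graph has an induced cycle of linear length. Enriquez, Faraud, M\'enard and Noiry \cite{EFMN} later computed the length reached by their greedy algorithm. We determine the asymptotic length of the \emph{longest} induced cycle and induced path, for $d=3$ and for every sufficiently large $d$: it is given by the first moment threshold. In a random cubic graph these cover a proportion $0.7131\ldots$ of the vertices, against about $0.46$ for the greedy algorithm. For large $d$ they are asymptotically twice as long as the greedy path. The result is stable under perturbations of the degree sequence.
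\end{abstract}

\section{Introduction}

A set of vertices of a multigraph is an \emph{induced path}, or an \emph{induced cycle}, if the subgraph that it induces is a path, or a cycle. Its length is its number of vertices. Induced cycles are also known as holes. Our main result, Theorem~\ref{thm:main}, is a law of large numbers with an explicit limit for the largest such length in a regular configuration model.

\bigskip

We recall the model, which is due to Bollob\'as \cite{B}. Given a sequence $\mathbf d=(d_1,\dots,d_N)$ of nonnegative integers with even sum, attach $d_i$ half-edges to vertex $i$ and pair all the half-edges uniformly at random. The resulting multigraph is denoted by $\mathscr C(\mathbf d)$, and by $\mathscr C_{N,d}$ when all degrees equal $d$.

Fix $d\ge3$ and write $r=d-2$. For $0\le x\le \bar x:=\frac{d}{2(d-1)}$, set
\[
p=\frac{rx}{d(1-x)},\qquad e_0=d-2(d-1)x=d(1-x)(1-p),
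\]
and
\begin{equation}\label{eq:Phi}
\Phi(x)=x\log(d-1)+\frac r2\log(1-x)-\frac{e_0}{2}\log(1-p).
\end{equation}
We have $\Phi(0)=0$, and $\Phi'(x)=\log(d-1)+(d-1)\log(1-p)$ is decreasing and positive at $0$. Moreover,
\[
\Phi(\bar x)=\bar x\log(d-1)-\frac r2\log\frac{2(d-1)}{r}\le\frac34\log(d-1)-\frac{d-1}2\log 2<0 .
\]
Hence $\Phi$ has a unique zero in $(0,\bar x)$, which we call $x_d$.

\begin{theorem}\label{thm:main}
There is an integer $d_0$ such that the following holds for $d=3$ and for every $d\ge d_0$. Let $\mathcal H_N$ be either the length of the longest induced cycle or the length of the longest induced path of $\mathscr C(\mathbf d)$. For every $\varepsilon>0$ there are $\delta,\eta>0$ such that, for $N$ large enough,
\[
\frac1N\sum_{i=1}^N|d_i-d|\le\delta
\qquad\Longrightarrow\qquad
\P\left(\Big|\frac{\mathcal H_N}N-x_d\Big|>\varepsilon\right)\le \exp(-\eta N).
\]
In particular, $\mathcal H_N/N\to x_d$ in probability for $\mathscr C_{N,d}$ and for the uniform simple $d$-regular graph.
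\end{theorem}

For cubic graphs, $x_3$ is the positive root of
\[
x\log2+\frac12\log(1-x)=\frac{3-4x}{2}\log\frac{3-4x}{3-3x},
\qquad\text{and}\qquad 0.7131<x_3<0.7132 .
\]
For large $d$ and $x=O(\log d/d)$, expanding \eqref{eq:Phi} gives $\Phi(x)=x(\log d-dx/2+o(1))$, so that
\begin{equation}\label{eq:xd}
d\,x_d=2\log d+o(1).
\end{equation}

\bigskip

Determining the length of the longest hole of a random regular graph is Problem~74 in Frieze's survey \cite{F19}. The best lower bound that we know of is the main theorem of \cite{EFMN}, which sharpens \cite{FJ}. For $d$-regular graphs it gives the proportion
\[
\frac{d}{2(d-1)}\left(1-\int_0^1\Big(\frac{1-s^{1/(d-1)}}{1-s}\Big)^{2/(d-2)}\,\mathrm ds\right).
\]
This equals $\frac32(1-\log2)\approx0.46$ for $d=3$ (quoted there as about $0.45$), and $(1+o(1))\log d/d$ for large $d$. Bounds of order $1/d$, and then $\log d/d$, were obtained for pseudorandom graphs by Diskin, Krivelevich, Markbreit and Zhukovskii \cite{DKMZ} and by Diskin, Lichev, Krivelevich and Markbreit \cite{DLKM}. For Erd\H{o}s--R\'enyi graphs of large mean degree $d$, Dragani\'c, Glock and Krivelevich \cite{DGK} showed that the proportion is $(2+o_d(1))\log d/d$. None of these works identifies the limit at a fixed degree.

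Theorem~\ref{thm:main} replaces the bound of \cite{EFMN} by the optimal one in the cases that it covers. Its scope is narrower: it does not treat degree sequences that are far from regular, and for the finitely many degrees $4\le d<d_0$ we only prove the upper bound. For these degrees the lower bound is reduced to an explicit inequality in at most four variables, which we have not proved.

\bigskip

The proof uses the second moment method at the first moment threshold itself. The first moment bound is not sharp for independent sets in regular graphs of large degree \cite{DSS}. Induced cycles behave differently because each of their vertices must have exactly two neighbors on the cycle. This is the mechanism of the \emph{locked} constraint satisfaction problems of Zdeborov\'a and M\'ezard \cite{ZM}; see also \cite{Moore,PP}. To reach high probability we combine the second moment with a concentration inequality, an idea of Frieze \cite{F90}. We then join pieces of a cycle through an auxiliary digraph, following \cite{DGK}.

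The plan is the following. Section~\ref{sec:count} computes the two moments and states a robust form of the result, Theorem~\ref{thm:robust}. Section~\ref{sec:analysis} solves the optimization problem given by the second moment. Section~\ref{sec:robust} proves Theorem~\ref{thm:robust}, and Section~\ref{sec:ext} deduces Theorem~\ref{thm:main} from it.

\section{Counting induced cycles}\label{sec:count}

Throughout, $L(w)=w\log w$ with $L(0)=0$, and $dN$ is even whenever we consider $\mathscr C_{N,d}$. Loops and multiple edges count in degrees. Let $Z_m$ be the number of sets of $m$ vertices that induce a $2$-regular subgraph of $\mathscr C_{N,d}$, and put $x=m/N$. We choose such a set, mark two half-edges at each of its vertices, match the marked half-edges together and send the unmarked ones outside the set. This gives
\begin{equation}\label{eq:first}
\E Z_m=\binom Nm\binom d2^m\frac{(2m-1)!!\,(d(N-m))_{rm}\,(e_0N-1)!!}{(dN-1)!!}
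=\exp\big(N\Phi(x)+O(\log N)\big),
\end{equation}
where $(y)_j$ is the falling factorial.

We turn to an ordered pair $(S,S')$ of such sets. It splits the vertices into four classes $A=S\cap S'$, $B=S\setminus S'$, $B'=S'\setminus S$ and $C$, the complement of $S\cup S'$. Their sizes are $aN$, $bN$, $bN$ and $cN$, with
\[
a=x-b,\qquad c=1-x-b .
\]
Label each half-edge with the class of the vertex at its other end. A vertex of $A$ with $j$ labels $B$ has $j$ labels $B'$, $2-j$ labels $A$ and $r-j$ labels $C$. There are $\binom d2\omega_j$ such labelings, where $\omega_j=\binom2j\binom rj$. Let $a_jN$ be the number of these vertices, let $k=a_1+2a_2$, and let $\ell N$ be the number of edges between $B$ and $B'$. When $d=3$ we have $a_2=0$, and all terms with $j=2$ are omitted. The numbers of half-edges, sorted by class and by label and divided by $N$, are
\[
\begin{array}{c|cccc}
 &A&B&B'&C\\\hline
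A&2a-k&k&k&ra-k\\
B&k&2b-k&\ell&rb-\ell\\
B'&k&\ell&2b-k&rb-\ell\\
C&ra-k&rb-\ell&rb-\ell&e
\end{array}
\qquad\text{with}\quad e=e_0-2(d-1)b+k+2\ell .
\]
We call $P=(b,a_1,a_2,\ell)$ the \emph{profile} of the pair. Let $\mathcal P_x$ be the polytope of real profiles for which the $a_j$ and all entries of the table are nonnegative.

By Stirling's formula, the exponential rates in the count of pairs with profile $P$ are as follows.
\begin{itemize}
\item Choosing the classes and labeling $A$ contributes
\[ -\textstyle\sum_j(L(a_j)-a_j\log\omega_j)-2L(b)-L(c)+a\log\binom d2. \]
\item Labeling $B$, and likewise $B'$, contributes
\[ b\log\tbinom d2+L(2b)-L(k)-L(2b-k)+L(rb)-L(\ell)-L(rb-\ell). \]
\item Labeling $C$ contributes $L(dc)-L(ra-k)-2L(rb-\ell)-L(e)$.
\item The probability that the pairing respects the labels contributes half the sum of $L$ over the sixteen entries of the table, minus $\frac12L(d)$.
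\end{itemize}
Their sum is
\begin{align}
\Psi(P)={}&-\sum_j\big(L(a_j)-a_j\log\omega_j\big)+\tfrac12L(2a-k)-2L(b)+2L(2b)-L(2b-k)\notag\\
&+2L(rb)-L(\ell)-2L(rb-\ell)+L(dc)-L(c)-\tfrac12L(e)\label{eq:Psi}\\
&+(x+b)\log\tbinom d2-\tfrac12L(d).\notag
\end{align}
There are polynomially many profiles, and therefore
\begin{equation}\label{eq:second}
\E Z_m^2\le\exp\Big(N\max_{\mathcal P_x}\Psi+O(\log N)\Big).
\end{equation}
Theorem~\ref{thm:main} will follow from the next two statements.

\begin{theorem}\label{thm:robust}
Let $d\ge3$ and $\varepsilon>0$. There are $\delta,\eta>0$ such that, for large $N$, the following hold with probability at least $1-\exp(-\eta N)$.
\begin{enumerate}
\item[(i)] Every induced union of at most $\delta N$ disjoint paths in $\mathscr C_{N,d}$ has at most $(x_d+\varepsilon)N$ vertices.
\item[(ii)] Assume that
\begin{equation}\label{eq:Cd}
\Psi\le0\quad\text{on }\mathcal P_{x_d}.\tag{$\mathbf C_d$}
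\end{equation}
Then every set of at most $\delta N$ vertices is avoided by some induced cycle of $\mathscr C_{N,d}$ of length at least $(x_d-\varepsilon)N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:opt}
Condition \eqref{eq:Cd} holds for $d=3$ and for all sufficiently large $d$.
\end{theorem}

\section{Analysis of the second moment}\label{sec:analysis}

In this section $x=x_d$, so that $\Phi(x)=0$. We prove Theorem~\ref{thm:opt}.

\subsection{Two special profiles}

If $b=0$, then $k=\ell=0$ and $\Psi=\Phi(x)=0$. This profile corresponds to $S=S'$.

The \emph{independent profile} $P^*$ is defined by
\[
a^*=x^2,\quad b^*=x(1-x),\quad c^*=(1-x)^2,\quad a_j^*=\frac{\omega_jx^2}{\binom d2},\quad \ell^*=rb^*p .
\]
It satisfies $k^*=2b^*p$, $2a^*-k^*=4x^2/d$ and $e^*=dc^*(1-p)^2$. The count above expresses $\Psi$ as the entropy of a labeled vertex, minus $d/2$ times the entropy of the pair of labels of an oriented edge. At $P^*$, each of these two laws is the product of two copies of the corresponding law for a single set. Hence $\Psi(P^*)=2\Phi(x)=0$.

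In the interior of $\mathcal P_x$, with $a_0=x-b-a_1-a_2$, we have
\begin{equation}\label{eq:grad}
\begin{gathered}
\partial_{a_j}\Psi=\log\frac{\omega_ja_0}{a_j}+j\log\frac{2b-k}{\sqrt{(2a-k)e}},\qquad
\partial_\ell\Psi=\log\frac{(rb-\ell)^2}{\ell e},\\
\partial_b\Psi=\log\frac{16\binom d2a_0\,b^2c\,(rb)^{2r}e^{d-1}}{(2a-k)(2b-k)^2(rb-\ell)^{2r}(dc)^d}.
\end{gathered}
\end{equation}
Substituting the values above shows that $P^*$ is a critical point.

\subsection{The cubic case}

Let $d=3$. Then $a_1=k$, $a_0=a-k$ and $0.7131<x<0.7132$. We first show that $\Psi$ is negative on a slab, and then that this slab contains all interior critical points other than $P^*$.

\begin{lemma}\label{lem:slab}
We have $\Psi<0$ whenever $0.073\le b\le0.131$.
\end{lemma}

\begin{proof}
Put $f=e_0/2$. Subtracting $\Phi(x)=0$ from \eqref{eq:Psi} gives
\[
\Psi=4L(b)+2L(c)-2L(1-x)+b\log\tfrac{16}9-x\log2+L(f)+f\log 2+\Gamma,
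\]
where
\[
\Gamma=\tfrac12L(2a-k)-L(a-k)-L(k)+k\log2-L(2b-k)-L(\ell)-2L(b-\ell)-\tfrac12L(e).
\]
The map $(v,w)\mapsto L(v+w)-L(v)-L(w)$ is concave. Applying this with $v=2(a-k)$ and $w=k$, we see that $\Gamma$ is a concave function of the six variables $(a-k,k,2b-k,\ell,b-\ell,e)$. For $t,w,y,\lambda>0$, we bound it by its tangent plane at
\[
\lambda\Big(\frac{w^2}{2t^2(1+t)},\ \frac{w^2}{t(1+t)},\ w,\ y^2,\ y,\ 1\Big).
\]
The terms in $k$ and $\ell$ cancel, and we obtain
\[
\Gamma\le a\log(2+2t)-2b\log(wy)-(2b+f)(1+\log\lambda)+\lambda Q,
\]
with $Q=\frac12+2y+y^2+w+\frac{w^2}{2t(1+t)}$. The choice $\lambda=(2b+f)/Q$ yields $\Psi\le U(b)$, where
\begin{align*}
U(b)={}&4L(b)+2L(1-x-b)-2L(1-x)-L(2b+f)+L(f)\\
&+x\log(1+t)+f\log(2Q)+b\log\frac{8Q^2}{9(1+t)w^2y^2}.
\end{align*}
The function $U$ is convex, since $U''=4/b+2/c-4/(2b+f)>0$. Its values at $x=0.7131$, rounded to four decimals, are
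\[
\begin{array}{c|ccc}
(t,w,y)&b=0.073&b=0.1&b=0.131\\\hline
(0.15,\ 0.8,\ 1.1)&-0.0026&-0.0033&\\
(0.24,\ 1.5,\ 1.7)&&-0.0032&-0.0019
\end{array}
\]
In these four cases, $\partial_xU=2\log\frac{(1-x)(2b+f)}{2Qcf}+\log(1+t)$ lies in $(-4,0)$ for all $x$ in $[0.7131,0.7132]$. The four values are therefore negative at $x_3$, and convexity concludes the proof.
\end{proof}

\begin{lemma}\label{lem:crit}
Every interior critical point of $\Psi$ other than $P^*$ satisfies $0.073<b<0.131$.
\end{lemma}

\begin{proof}
At such a point, introduce
\begin{gather*}
y=\frac{b-\ell}e,\qquad u=\frac k{2b-k},\qquad t=\frac k{2(a-k)},\qquad \sigma=\sqrt{\frac2{1+t}}<\sqrt2,\\
q=\frac y{1+y},\qquad V=\sigma(1+u),\qquad W=V-1-q,\qquad T=\frac{t(1+t)}2=\frac{2-\sigma^2}{\sigma^4}.
\end{gather*}
The three equations given by \eqref{eq:grad} become
\[
2b-k=t(1+t)ue,\qquad b=y(1+y)e,\qquad 3c=V(1+y)e,
\]
and the first one also gives $a-k=u^2e/\sigma^2$. We insert them into the identities
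\[
2b=(1+u)(2b-k),\qquad 3c=(a-k)+2(b-\ell)+e,\qquad e_0=e+2(b-\ell)+(2b-k),
\]
and $b+c=1-x$. With $\kappa=3(1-x)/e_0\in(5.83,5.85)$, we get
\begin{align}
y(1+y)&=Tu(1+u),\label{c1}\\
u^2/\sigma^2&=(1+y)V-1-2y=(1+y)W,\label{c2}\\
V+3y&=\kappa\Big(1+q+\frac{2y}{1+u}\Big),\label{c3}\\
b&=\frac{3(1-x)y}{V+3y}.\label{c4}
\end{align}
Equations \eqref{c1} and \eqref{c2} also imply
\begin{equation}\label{c5}
tW=\frac{yu}{1+u}=y\Big(1-\frac\sigma V\Big).
\end{equation}

\medskip\noindent\emph{Step 1: $\sigma>1$.}
If $\sigma=1$, then $y=u$ by \eqref{c1} and $y=\kappa-1$ by \eqref{c3}. This determines the profile, which is thus $P^*$.

Suppose that $\sigma<1$. Then $T>1$, and \eqref{c1} gives $\sqrt T\,u\le y\le\sqrt T\,u+\frac12(\sqrt T-1)$. We also have $\sigma\sqrt T\le\sigma^{-2}$. Therefore
\begin{align*}
\frac{u^2}{\sigma^2}+1+2y-(1+y)V
&=(1-\sigma)+\big((2-\sigma)y-\sigma u\big)+u\Big(\frac u{\sigma^2}-\sigma y\Big)\\
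&>\sigma u(\sqrt T-1)-\tfrac12\sigma u(\sqrt T-1)>0,
\end{align*}
which contradicts \eqref{c2}.

\medskip\noindent\emph{Step 2: $\sigma>1.25$.}
By Step 1 we have $T<1$, so $y<u$. If $u<3$, then $V<4\sqrt2<\kappa$ and $\kappa(q+\frac{2y}{1+u})>\frac34\kappa y>3y$, against \eqref{c3}. Hence $u\ge3$.

By \eqref{c2}, we have $\sigma^2(V-2)(1+y)=u^2-\sigma^2$ and $\sigma^2(V-2)y=u^2+\sigma^2-\sigma^2V$. Multiplying these and using \eqref{c1} gives
\[
(u^2-\sigma^2)(u^2+\sigma^2-\sigma^2V)=(2-\sigma^2)u(1+u)(V-2)^2 .
\]
We substitute $V=\sigma(1+u)$ and divide by $(\sigma-1)u^3$ to obtain
\[
(\sigma+1)^2(\sigma-1)u=\sigma(3\sigma+4)(2-\sigma)+\frac{6\sigma^2+8\sigma-3\sigma^3-8}{u}-\frac{\sigma^4+2\sigma^3-2\sigma^2+8}{u^2}-\frac{\sigma^4}{u^3}.
\]
Suppose that $\sigma\le1.25$. The right-hand side is then at least $7+3/u-11.3/u^2-2.5/u^3$, which is at least $6.6$ for $u\ge3$. Thus $(\sigma-1)u>1.3$, and consequently
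\[
u>5.2,\qquad V>\sigma+\frac{1.3\,\sigma}{\sigma-1}\ge7.75 .
\]
Since $T>0.179$, equation \eqref{c1} gives $y>1.95$. But the function
\[
y\mapsto 7.75+3y-5.85\Big(1+\frac y{1+y}+\frac{2y}{6.2}\Big)
\]
is positive at $1.95$ and increasing afterwards. This contradicts \eqref{c3}.

\medskip\noindent\emph{Step 3: $y>0.9$.}
Suppose that $y\le0.9$, and write \eqref{c3} as
\[
V=\kappa+y\Big(\frac\kappa{1+y}-3+\frac{2\kappa}{1+u}\Big),\qquad\text{where }\ \frac\kappa{1+y}-3>0.068 .
\]
Then $V>5.83$ and $W>4.35$. By \eqref{c5}, $t<0.207$, so $\sigma>1.287$. If we had $V\le5.83+2y$, then $1+u<5.93$ and the last display would give $V>5.83+2.03y$. Hence $V=5.83+2y+h$ for some $h>0$.

We now use \eqref{c2}, the bound $(1+t)\sigma\le\sqrt2(1+t/2)$, and \eqref{c5}:
\[
2\sqrt{(1+y)W}=(1+t)(V-\sigma)\ge V-\sqrt2+tW\ge V-1.415+0.75y .
\]
This is impossible, because
\[
(V-1.415+0.75y)^2-4(1+y)W=0.172225+0.9625y-0.4375y^2+h(4.83+1.5y)+h^2>0 .
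\]

\medskip\noindent\emph{Step 4: conclusion.}
Step 2 gives $t<0.28$, and Step 3 gives $1+q>\sqrt2>\sigma$. By \eqref{c5},
\[
\frac Vy=\frac{V-\sigma}{tW}>\frac1{0.28},
\]
and \eqref{c4} yields $b<0.131$. Finally, if $b\le0.073$, then $V/y>8.78$ by \eqref{c4}. In that case $\frac{2y}{1+u}=\frac{2\sigma y}V<0.323$, and \eqref{c3} gives $11.78\,y<5.85(1.323+q)$. This fails for every $y\ge0.9$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Cd} for $d=3$]
Let $P$ maximize $\Psi$. If $b=0$, then $\Psi(P)=0$. Suppose that $b>0$ and that $P$ lies on the boundary of $\mathcal P_x$. Moving a fraction $s$ of the way to $P^*$ changes $\Psi$ by $\beta s\log(1/s)+O(s)$, where $\beta$ comes from the arguments of $L$ that vanish at $P$. Note that $2a-k\ge a\ge2x-1>0$.

If $c>0$, all the vanishing arguments appear with a minus sign in \eqref{eq:Psi}, so $\beta>0$. If $c=0$, then $a-k$, $b-\ell$ and $e$ vanish as well, and
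\[
\beta\ge(a^*-k^*)+2(b^*-\ell^*)+\tfrac12e^*-2c^*=c^*-\tfrac12e^*>0,
\]
since $e^*=3c^*(1-p)^2$ and $p>0.8$. Both cases contradict maximality.

So $P$ is an interior critical point with $\Psi(P)\ge\Psi(P^*)=0$. Lemmas~\ref{lem:slab} and~\ref{lem:crit} force $P=P^*$.
\end{proof}

\subsection{Large degrees}

Here $d\to\infty$, and the error terms are uniform in the profile. By continuity, it is enough to consider interior profiles. We use \eqref{eq:xd} throughout. The next two lemmas together give \eqref{eq:Cd} for large $d$.

\begin{lemma}
For large $d$, we have $\Psi\le0$ whenever $a\ge x/5$.
\end{lemma}

\begin{proof}
We compare \eqref{eq:Psi} with its value at $b=0$, using $k\le2b$. For every $t>0$, Jensen's inequality gives
\[
-\sum_j\big(L(a_j)-a_j\log\omega_j\big)\le-L(a)+a\log\sum_j\omega_jt^j-k\log t .
\]
We have $\sum_j\omega_jt^j\le\exp(2rt)$, and we take $t=k/(2ra)$. Since $L(2a-k)\le(2a-k)\log(2a)$, the first two terms of \eqref{eq:Psi} add up to at most
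\[
x\log2-L(k)+k\log(r\sqrt x)+O(b).
\]
By convexity, $L(k)+L(2b-k)\ge2L(b)$, so
\[
-L(k)-2L(b)+2L(2b)-L(2b-k)\le4b\log2 .
\]
Write $e=e_1+k+2\ell$, where $e_1=d-2(d-1)(x+b)\sim d$. Convexity also gives
\[
-\tfrac12L(e)\le-\tfrac12L(e_1)-(\tfrac k2+\ell)(1+\log e_1),\qquad L(rb)-L(rb-\ell)\le\ell(1+\log(rb)).
\]
The terms involving $\ell$ therefore add up to at most
\[
\ell\Big(1+\log\frac{(rb)^2}{\ell e_1}\Big)\le\frac{(rb)^2}{e_1}=(1+o(1))db^2 .
\]
The remaining terms involving $k$ add up to at most $\frac k2\log(r^2x/e_1)=O(b\log\log d)$. Finally, the function $F(b)=L(dc)-L(c)-\frac12L(e_1)$ satisfies
\[
F'(b)=-\log d+(d-1)\log\frac{e_1}{dc}=-\log d-d(x+b)+o(1).
\]
We collect these bounds and use $\log\binom d2\le2\log d$:
\[
\Psi-\Phi(x)\le b\Big(\log d-dx+\frac{db}2+o(\log d)\Big)=-b\log d\,\Big(\frac ax+o(1)\Big).\qedhere
\]
\end{proof}

\begin{lemma}
For large $d$, we have $\Psi\le0$ whenever $a\le x/5$.
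\end{lemma}

\begin{proof}
For a quantity $w$ whose value at $P^*$ is $w^*$, let $\D(w)=w\log(w/w^*)-w+w^*\ge0$. For every $\theta>0$,
\begin{equation}\label{eq:D}
w\log\theta-w^*(\theta-1)\le\D(w)\le\frac{(w-w^*)^2}{w^*},
\end{equation}
with equality on the left when $\theta=w/w^*$. Since $\Psi$ and its gradient vanish at $P^*$,
\begin{align*}
\Psi={}&\big[2r\D(b)-\D(\ell)-2\D(rb-\ell)\big]+\big[2\D(b)+(d-1)\D(c)\big]\\
&+\Big[\tfrac12\D(2a-k)-\sum_j\D(a_j)\Big]-\D(2b-k)-\tfrac12\D(e).
\end{align*}
We drop the last two terms and bound the three brackets in terms of
\[
\alpha=a-a^*=b^*-b=c-c^* .
\]

For the first bracket, apply \eqref{eq:D} to $\ell$ with $\theta=(b/b^*)^2$ and to $rb-\ell$ with $\theta=b/b^*$. The logarithms cancel, and the bracket is at most $\ell^*(b/b^*-1)^2=(1+o(1))d\alpha^2$.

The second bracket is at most $\alpha^2(2/b^*+(d-1)/c^*)=(1+o(1))d\alpha^2$.

For the third, let $\mu=a/a^*\le1/x=o(d)$ and $\tau=\sqrt{(2a-k)/(2a^*-k^*)}$. Apply \eqref{eq:D} to $a_j$ with $\theta=\mu\tau^{2-j}$. Using $\sum_j(2-j)a_j=2a-k$ and $a_1^*=2ra_0^*$, we find that the bracket is at most
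\begin{align*}
&-\D(a)+a_0^*\big(2(d-1)(\mu-1)(\tau-1)-(d-1-\mu)(\tau-1)^2\big)\\
&\qquad\le-\D(a)+\frac{a_0^*(d-1)^2(\mu-1)^2}{d-1-\mu}=-\D(a)+O\Big(\frac{\alpha^2}{dx^2}\Big).
\end{align*}
The last error term is $o(d\alpha^2)$. Altogether, $\Psi\le-\D(a)+(2+o(1))d\alpha^2$.

The ratio $\D(a)/\alpha^2=\int_0^1\frac{1-s}{a^*+s\alpha}\,\mathrm ds$ is decreasing in $a$. At $a=x/5$ it equals
\[
(5+o(1))\frac{\log d}x=\Big(\frac52+o(1)\Big)d .
\]
Hence $\Psi\le(-\frac12+o(1))d\alpha^2\le0$.
\end{proof}

\section{From moments to induced cycles}\label{sec:robust}

We now prove Theorem~\ref{thm:robust}. The degree $d\ge3$ is fixed.

\subsection{The upper bound}

Suppose that $m$ vertices induce $j\le\delta N$ disjoint paths. Mark the $2m-2j$ half-edges used by these paths. All but at most $2j$ of the vertices have exactly two marked half-edges. As in \eqref{eq:first}, the expected number of such sets is at most
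\[
\binom Nm\binom d2^m(d+1)^{2j}\sum_{i\le2j}\binom mi\cdot
\frac{(2m-2j-1)!!\,(d(N-m))_{rm+2j}\,(dN-2(d-1)m-2j-1)!!}{(dN-1)!!},
\]
and it is zero unless $2(d-1)m+2j\le dN$. By Stirling's formula and uniform continuity, this bound is at most
\[
\exp\big(N\Phi(m/N)+o_\delta(1)N+O(\log N)\big),
\]
where $o_\delta(1)\to0$ as $\delta\to0$. The function $\Phi$ is negative and bounded away from zero on $[x_d+\varepsilon,\bar x]$. Summing over $m$ and $j$ proves (i).

\subsection{Cycles that can be repaired}

From now on $m=\lfloor x_dN\rfloor$. We may assume that $\varepsilon<1/10$ and that $1/\varepsilon$ is an integer. Let $M$ be a multiple of $1/\varepsilon$.

Given an induced cycle $S$ of length $m$, we orient it and select, by a fixed rule, $n=\lfloor m/(M+1)\rfloor$ \emph{blocks} of $M$ consecutive vertices, with at least one vertex between any two blocks. The \emph{head} of a block consists of its first $\varepsilon M$ vertices, and its \emph{tail} of its last $\varepsilon M$ vertices.

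We say that $S$ is \emph{$(M,\gamma)$-good} if there is a set $J$ of vertices outside $S$ with the following properties.
\begin{itemize}
\item The set $J$ spans no edge and no loop, and each of its vertices sends exactly two edges to $S$.
\item For any two disjoint families $\mathcal A,\mathcal B$ of $\lceil\varepsilon n\rceil$ blocks, at least $\gamma N$ vertices of $J$ are adjacent both to the tail of a block of $\mathcal A$ and to the head of a block of $\mathcal B$.
\end{itemize}

\begin{lemma}\label{lem:good}
There are $M$ and $\gamma>0$ with the following property. Fix a set $S$ of size $m$ and a pairing of two half-edges per vertex of $S$ that forms a cycle. Conditionally on $S$ inducing this cycle, $S$ is $(M,\gamma)$-good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Under this conditioning, the $rm$ remaining half-edges of $S$ are sent by a uniform injection to the $d(N-m)$ outside half-edges, and the rest are paired uniformly. We first reveal the image $I$ of the injection and the pairing of the half-edges outside it.

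The set $I$ is uniform. By Chebyshev's inequality, with high probability a proportion $\binom d2p^2(1-p)^r+o(1)$ of the outside vertices have exactly two half-edges in $I$. The expected number of loops is bounded. A greedy choice therefore gives, with high probability, a set $J$ with the first property and with $|J|\ge\gamma_1N$, where $\gamma_1>0$ depends only on $d$.

Given what has been revealed, the bijection between $I$ and the $rm$ half-edges of $S$ is uniform. Fix $\mathcal A$ and $\mathcal B$. The tails of $\mathcal A$ carry at least $r\varepsilon^2m/2$ of these half-edges, and so do the heads of $\mathcal B$. Reveal one at a time the partners of the first $\lfloor\min(\gamma_1N,\varepsilon^2m/8)\rfloor$ vertices of $J$. At each step, at least $r\varepsilon^2m/4$ half-edges are still free in each of the two targets. So each of these vertices joins the two targets with conditional probability at least $\varepsilon^4/16$.

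By the Chernoff bound, at least $\gamma N$ of them do so, except with probability $\exp(-\gamma_2N)$. The constants $\gamma,\gamma_2>0$ do not depend on $M$. There are at most $4^n\le4^{N/M}$ pairs $(\mathcal A,\mathcal B)$, so a union bound concludes the proof for $M$ large enough.
\end{proof}

We fix these values of $M$ and $\gamma$, and speak simply of good cycles.

\begin{lemma}\label{lem:repair}
There is $\delta>0$ such that the following holds for large $N$. If a multigraph on $N$ vertices has a good cycle, then every set $R$ of at most $2\delta N$ vertices is avoided by an induced cycle of length at least $(1-9\varepsilon)m$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $2\delta N<\min(\gamma N,\varepsilon n)$, and put $\nu=\lceil\varepsilon n\rceil$. At least $n-\nu$ blocks avoid $R$. Draw an arc from one of them to another when some vertex of $J\setminus R$ joins the tail of the first to the head of the second. Since the cycle is good, there is an arc from any family of $\nu$ of these blocks to any disjoint family of $\nu$ of them.

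We use the depth-first argument of \cite{BKS}. Run a depth-first search in this digraph, and stop it when the finished blocks are as numerous as the unvisited ones. No arc goes from a finished block to an unvisited one, so each of these two families has fewer than $\nu$ elements. The stack is thus a directed path through at least $n-3\nu$ blocks. An arc from its last $\nu$ blocks to its first $\nu$ blocks closes a directed cycle through at least $n-5\nu$ blocks.

For each arc of this cycle, take a vertex of $J\setminus R$ that realizes it. These vertices are distinct, since each has only two neighbors in $S$. In each block of the cycle, keep the segment going from the entry point in the head to the exit point in the tail. We obtain a cycle that avoids $R$.

This cycle is induced. Indeed, $S$ is induced, distinct blocks are not adjacent, $J$ spans no edge, and both edges from a chosen vertex of $J$ to $S$ belong to the new cycle. Its length is at least $(n-5\nu)(1-2\varepsilon)M\ge(1-9\varepsilon)m$.
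\end{proof}

\subsection{The lower bound}

Assume \eqref{eq:Cd}, and let $Y\le Z_m$ be the number of good cycles of $\mathscr C_{N,d}$. Among the $(2m-1)!!$ pairings of the marked half-edges in \eqref{eq:first}, exactly $(2m-2)!!$ form a single cycle. This is a proportion at least $1/(2m)$. By Lemma~\ref{lem:good} and \eqref{eq:first},
\[
\E Y\ge\frac{\E Z_m}{4m}=\exp(-o(N)).
\]
The function $\Psi$ is continuous on the compact set $\{(x,P):0\le x\le\bar x,\ P\in\mathcal P_x\}$. Hence \eqref{eq:second} and \eqref{eq:Cd} give $\E Z_m^2\le\exp(o(N))$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:PZ}
\P(Y>0)\ge\frac{(\E Y)^2}{\E Z_m^2}\ge\exp(-o(N)).
\end{equation}

For a pairing $G$, let $\rho(G)$ be the minimum, over pairings $G'$ having a good cycle, of the number of pairs of $G$ that are not in $G'$. A switching, which replaces two pairs by two other pairs on the same four half-edges, changes $\rho$ by at most $2$. A function of a uniform pairing that changes by at most $K$ under any switching deviates from its mean by $s$ or more with probability at most $2\exp(-s^2/(dNK^2))$; see \cite[Theorem~2.19]{W}. Thus
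\[
\P\big(|\rho-\E\rho|\ge s\big)\le2\exp\Big(-\frac{s^2}{4dN}\Big).
\]
Taking $s=\E\rho$ and comparing with \eqref{eq:PZ} shows that $\E\rho=o(N)$. Consequently, $\rho\le\delta N/2$ except with exponentially small probability, where $\delta$ is given by Lemma~\ref{lem:repair}.

On this event there is a set $R_0$ of at most $\delta N$ vertices, outside which $\mathscr C_{N,d}$ induces the same subgraph as some $G'$ with a good cycle. Given a set $R$ of at most $\delta N$ vertices, apply Lemma~\ref{lem:repair} to $G'$ and $R\cup R_0$. The resulting cycle is induced in $\mathscr C_{N,d}$, avoids $R$, and has length at least $(1-9\varepsilon)m$. Since $\varepsilon$ is arbitrary, this proves (ii). \qed

\section{Extension to almost regular degree sequences}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sum_i|d_i-d|\le\delta N$, and choose $N'\in\{N,N-1\}$ such that $dN'$ is even. The sets of half-edges of $\mathscr C(\mathbf d)$ and of $\mathscr C_{N',d}$ are
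\[
H=\{(i,j):i\le N,\ j\le d_i\}\qquad\text{and}\qquad H'=\{(i,j):i\le N',\ j\le d\}.
\]
Take a uniform pairing of $H\cup H'$, adding one extra element if the parity requires it. Keep the pairs contained in $H$, and pair the other elements of $H$ uniformly. By symmetry, this is a uniform pairing of $H$. Doing the same with $H'$ couples the two models.

Let $R$ consist of vertex $N$ and of the vertices incident to an original pair that is not contained in $H\cap H'$. Then $|R|\le2\delta N+O(1)$, and the two multigraphs induce the same subgraph outside $R$.

Take $\delta$ small enough and apply Theorem~\ref{thm:robust} to $\mathscr C_{N',d}$, with $\varepsilon/2$ in place of $\varepsilon$. Removing $R$ and one more vertex from an induced path or cycle of $\mathscr C(\mathbf d)$ leaves at most $|R|+2$ paths, whose union is induced in $\mathscr C_{N',d}$. Part (i) then gives $\mathcal H_N\le(x_d+\varepsilon)N$.

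By Theorem~\ref{thm:opt}, part (ii) also applies. It provides a long induced cycle of $\mathscr C_{N',d}$ that avoids $R$, and is therefore induced in $\mathscr C(\mathbf d)$. Deleting one of its vertices gives an induced path. In both cases $\mathcal H_N\ge(x_d-\varepsilon)N$.

Finally, the probability that $\mathscr C_{N,d}$ is simple is bounded away from zero, and on this event $\mathscr C_{N,d}$ is a uniform simple $d$-regular graph \cite{B}. This proves the last assertion.
\end{proof}

The only place where the value of $d$ matters is Theorem~\ref{thm:opt}. The upper bound in Theorem~\ref{thm:main} thus holds for every $d\ge3$, and the whole theorem holds for every $d$ satisfying \eqref{eq:Cd}. We conjecture that \eqref{eq:Cd} is true for all $d\ge3$.

\end{document}
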